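\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\begin{center}
{\Large\bf Mean Field Bounds for a Single Polymer Chain\\[1mm]
at the Onset of the Dense Phase}

\vspace{.6cm}
Claude. Autonomous unpublished manuscript

\vspace{.8cm}
{\bf Abstract}
\end{center}

{\small
We prove lower bounds on the monomer density of a self avoiding chain in a
large finite volume, at a fugacity $z$ just above $z_c$. On the hypercubic
lattice in any dimension $d\geq 3$ the density is at least
${\rm const}\,(z-z_c)$, and the free energy per site is at least
${\rm const}\,(z-z_c)^2$. The main tool is an algorithm which makes any large
closed walk self avoiding by changing it only near its self intersections.
For $d=2$ we combine a decomposition of bridges with a recent diameter
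estimate of Lu, and show that the density grows faster than linearly. The
exact exponents remain unproved.
}

\section{Introduction}

Take a hypercubic lattice of $V=L^d$ sites, $d\geq2$, and put on it a self
avoiding walk (``chain'') of $N$ steps which starts at a given site. Boundary
conditions are periodic unless we say otherwise. We write $C_{N,L}$ for the
number of configurations, $c_N$ for the corresponding number on
$\mathbb Z^d$, and $\mu=1/z_c=\lim c_N^{1/N}$. If the length is controlled by
a fugacity, the partition sum is
\be
   Z_L(z)=\sum_N z^NC_{N,L}\;,\qquad z=z_c\,e^h\;.
\ee
If instead the density $\rho$ is fixed, the free energy per monomer exceeds
that of a free chain by
\be
   \Delta f(\rho)=\limsup_{L\to\infty}\Big[\ln\mu-\frac1N\ln C_{N,L}\Big]\;,
   \qquad N=\lfloor\rho V\rfloor\;.
\ee
Since $C_{N,L}\leq c_N$, this is never negative.

For $h>0$ the chain is in the dense phase. Scaling theory
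\cite{degennes,ds} predicts that below four dimensions this phase sets in as
\be
   \rho\sim h^{d\nu-1}\;,\qquad \Delta f\sim\rho^{1/(d\nu-1)}\;,
   \label{scal}
\ee
where $\nu$ is the size exponent of a free chain. Mean field theory, which
should apply for $d>4$, gives $\rho\sim h$ and $\Delta f\sim\rho$.
Grassberger and Hegger \cite{gh} tested eq.(\ref{scal}) with simulations of
very long chains. They measured a density exponent of about $0.73$ in $d=3$,
and their data in $d=2$ were compatible with $\Delta f\sim\rho^2$.

Much less has been proved. A dense phase for all $h>0$ was established for
walks crossing a box \cite{wg,madras}, and Duminil-Copin, Kozma and Yadin
\cite{dky} showed that the chain then leaves only small holes. For growth
rates of confined walks and polygons see \cite{whit}. The usual way to get a
positive density is to pack pieces of the chain into disjoint regions.
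Together with the Hammersley--Welsh bound \cite{hw}, this gives a density of
order $h^{2(d-1)}$, i.e. $h^4$ in three dimensions. On the square lattice the
new counting bounds of Lu \cite{lu} improve it to
$h\exp(-{\rm const}\sqrt{\ln(1/h)})$. We know of no better published
estimates for $\mathbb Z^d$.

Sharper results exist for other models. The linear law holds on the complete
graph \cite{slade}, and with a logarithmic correction for a weakly self
avoiding walk on a four dimensional hierarchical lattice \cite{gi}. For high
dimensional tori it is conjectured in \cite{ms}. Recent work on the exponent
$\nu=3/4$ \cite{honey} concerns the honeycomb lattice only.

Our aim is to show that on $\mathbb Z^d$ the dense phase sets in at least as
fast as mean field theory says, and strictly faster in the plane. Below, $K$
and $c$ are positive constants which depend only on $d$.

\claim{Theorem 1}{For all sufficiently small $\rho>0$,
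\begin{align}
  \Delta f(\rho)&\leq K\rho && (d\geq3), \label{main3}\\
  \Delta f(\rho)&\leq \rho\,\exp\big(-c\sqrt{\ln(1/\rho)}\,\big) && (d=2).
  \label{main2}
\end{align}
The same holds for free boundary conditions, uniformly in the starting site.}

\claim{Theorem 2}{Let $r(h)=ch$ for $d\geq3$, and
$r(h)=h\exp(c\sqrt{\ln(1/h)})$ for $d=2$. For all sufficiently small $h>0$,
and for both boundary conditions,
\be
   \liminf_{L\to\infty}\frac1V\ln Z_L(z_ce^h)\geq h\,r(h)\;,
\ee
and the probability that $N\leq r(h)V$ tends to zero exponentially in $V$.}

The proofs for $d\geq3$ use only classical results. For $d=2$ we also use one
theorem from the preprint \cite{lu}. Without it our argument still gives
$\Delta f\leq K\rho\ln(1/\rho)$ and $r(h)=ch/\ln(1/h)$.

The idea for $d\geq3$ is that of a second virial coefficient. Two independent
chains of density $\rho$ meet at $O(\rho^2V)$ places. If each meeting can be
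undone at a bounded cost in entropy, the density can be doubled at a cost
$O(\rho)$ per monomer. But a chain may be so crowded near a meeting that
there is no room to move it, and the long excursions starting there cannot be
thrown away. Most of our work goes into this problem.

Sec.2 describes the algorithm which solves it. Sec.3 contains the proof of
eq.(\ref{main3}), and sec.4 that of eq.(\ref{main2}). In sec.5 we pass to
fixed fugacity, and sec.6 discusses what does and does not follow.

\section{Algorithm}

By a {\it graph} we mean a collection of lattice edges, possibly with
repetitions. Its sites are those of positive degree. A {\it circuit} is a
connected graph in which all degrees are even, and a {\it collision} is a
site of degree $\geq4$. A {\it loop} is a self avoiding polygon, regarded as
a set of edges. Distances are measured in the norm $|v|=\sum_i|v_i|$, and $L$
is always assumed to be large.

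\claim{Lemma 1}{There is a constant $R=R(d)$ such that for each circuit $G$
of diameter $>3R$ there is a loop $P$ with the following properties.

(a) $P$ and $G$ differ only on edges within distance $R$ of a collision of
$G$.

(b) Every site of $G$ is within distance $R$ of $P$, and vice versa.}

Local rerouting goes back to Kesten's pattern theorem \cite{kesten}. Here we
must keep all strands which enter the rerouted region, and we allow ourselves
to connect them in a new order. We shall erase the inside of a ball and lead
the loose ends towards its center. They may cover the whole surface, so some
have to be joined at the first step, and this must not split off a separate
loop.

\subsection{One Shell}

Let $S_j=\{v\in\mathbb Z^d:|v|=j\}$. The neighbors of $v\in S_j$ which lie in
$S_{j-1}$ are its {\it inner} neighbors.

\claim{Lemma 2}{For $j\geq j_0(d)$ one can split $S_j$ into two sets $A$ and
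$B$ such that

(i) the sites of $A$ can be matched to distinct inner neighbors;

(ii) each site of $B$ has at least two inner neighbors, and no two sites of
$B$ share one.}

To prove this, fix a prime $q>2d$, and put $m=3d^3q$ and $j_0=d(m+q+1)$. Let
$B$ consist of the sites of $S_j$ which are not on a coordinate axis and
satisfy
\be
   \sum_{i=1}^d i\,v_i\equiv0 \pmod q\;.  \label{B}
\ee
For two sites with a common neighbor these sums differ by a nonzero amount of
modulus $\leq2d$. This gives (ii).

For (i) we use Hall's marriage theorem \cite{hall}. We must show that each
$U\subset A$ has a set $\Gamma(U)$ of inner neighbors with
$|\Gamma(U)|\geq|U|$. Choose $\theta\in\{1,\dots,m\}^d$, and call
$|v_i|+\theta_i$ the score of coordinate $i$. Let $D\subset S_j$ be the set
of sites where the highest score exceeds all others by at least 2. For
$v\in D$ let $\phi(v)$ be obtained by reducing the modulus of the leading
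coordinate by 1. That coordinate keeps both its sign and its lead, so $\phi$
is injective on $D$.

Let $U_0=U\setminus D$, and let $U'$ consist of the sites of $U$ having at
least two coordinates of modulus $>q$. The highest score is at least $j/d+1$.
At a site of $U_0$ two coordinates have therefore modulus $\geq j/d-m>q$,
whence $U_0\subset U'$.

Now take $v\in U'\cap D$ with leading coordinate $i$, and choose $l\neq i$
with $|v_l|>q$. With $\sigma_i,\sigma_l$ the signs of $v_i,v_l$, consider
\be
   v^{(t)}=v+t(\sigma_ie_i-\sigma_le_l)\;,\qquad t=0,\dots,q-1\;.
\ee
These sites are in $D$, have leading coordinate $i$, and are not on an axis.
Along them the sum in eq.(\ref{B}) runs through all residues, so one of them
is in $B$. Hence there is a first $t\geq1$ with $v^{(t)}\notin U$. The site
$\phi(v^{(t)})=v^{(t-1)}-\sigma_le_l$ belongs to $\Gamma(U)$, and by
injectivity it is not in $\phi(U\cap D)$. It determines $v$ once $l$ and $t$
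are known, so it arises from at most $dq$ sites $v$. Thus
\be
   |\Gamma(U)|\geq|U|-|U_0|+\frac{|U'|-|U_0|}{dq}
   =|U|+\frac{|U'|-(dq+1)|U_0|}{dq}\;.
\ee
If $\theta$ is chosen uniformly at random, a given site lies outside $D$ with
probability at most $3d^2/2m$. The mean of $(dq+1)|U_0|$ is therefore at most
$|U'|$, and $U'$ does not depend on $\theta$. Some $\theta$ makes the last
fraction nonnegative, which proves (i).

\subsection{One Ball}

We call $\{|v|<k\}$ the open ball.

\claim{Lemma 3}{Let $k\geq k_0(d)$, and let $G$ be a circuit which has sites
both with $|v|<k$ and with $|v|>k$. Then there is a circuit $G'$ which
differs from $G$ only inside $\{|v|\leq k+1\}$, and which contains some site
of $S_k$ and all sites of $G$ with $|v|>k$. Each collision of $G'$ is either
a collision of $G$ outside the open ball, or is within distance 2 of a
collision of $G$ on $S_k$.}

We construct $G'$ in three stages. Sites of odd degree will be called
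{\it ends}.

\medskip\noindent{\it First stage.}
Delete all edges which touch the open ball. All ends are now on $S_k$, and
each component contains a site $v\in S_k$ which has lost an edge.

Suppose that a component has no end. Its site $v$ has then lost at least two
edges and kept at least two, so it was a collision of $G$. Choose a path
$v,u,w$ with $u\in S_{k+1}$ and $w\in S_k$, $w\neq v$. If $u$ or $w$ belongs
to another component, add this path twice, so that the components merge.
Otherwise add it once, so that $v$ and $w$ become ends. In either case the
number of components without ends decreases. By repeating this we arrive at
the property
\be
   \mbox{every component contains at least two ends.} \label{inv}
\ee

Two ends are {\it partners} if they are the only ends of one component. An
end has at most one partner. Property (\ref{inv}) is preserved when we move
an end to an unused neighbor by adding an edge. It is also preserved when we
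join two ends which are not partners. We shall use only these two moves until
the very last step.

\medskip\noindent{\it Second stage.}
Put $t=\lfloor k/d\rfloor$. For $i=1,\dots,d$ and $\sigma=\pm1$ define the
cell
\be
   \{v:\ \sigma v_i\geq t,\ \ |v_l|<t\ \mbox{ for all } l<i\}\;,
\ee
with base point $b=\sigma te_i$. The $2d$ cells are disjoint and cover $S_k$.
Within a cell we have $|v-b|=|v|-t$, and a step towards $b$ never leaves the
cell. We treat the cells one after the other.

Assume that the ends in a cell are at distance $j>j_0$ from $b$, and that all
sites of the cell nearer to $b$ are unused. Apply Lemma 2 with $b$ as origin.
First move the ends in $A$ along the matching. Then take the ends in $B$ one
at a time. By (ii), such an end has two inner neighbors, each of which is
either unused or is an end which came from $A$. At most one of the two is its
partner, and we add the edge to one which is not. After this all remaining
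ends of the cell are at distance $j-1$. We continue in this way from $j=k-t$
until the distance is $j_0$.

These ends lie on a half sphere, and have distinct projections along $e_i$.
We move them straight in the direction $-\sigma e_i$ until $\sigma v_i=t-1$.
If $t>j_0+1$, they pass through unused sites only.

\medskip\noindent{\it Third stage.}
There are now at most $n_0=2d(2j_0+1)^{d-1}$ ends. They lie on the surface of
the cube $[-t+1,t-1]^d$, each within distance $j_0$ of the center of a face.
This cube is contained in the open ball and is otherwise unused.

Its surface is connected. If there are at least four ends, take a shortest
path in the surface between two ends which are not partners. No third end
lies on it, since that end could be the partner of only one of the two, and
we would have a shorter such path. Add this path, and move all other ends one
step inwards, onto the surface of the next smaller cube. If
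$t\geq n_0+j_0+2$, which fixes $k_0$, we can repeat this until only two ends
are left. By (\ref{inv}) the graph is then connected. Joining these two ends
in the current surface gives the circuit $G'$.

All degrees in the open ball are $\leq2$. At a site of $S_k$ not touched by
the paths $v,u,w$, we have added one edge if the deletion had left an odd
degree, and none otherwise. Its degree has therefore not increased. This
proves Lemma 3.

\subsection{The Entire Lattice}

Put $F=(36d)^d$ and $k=\max(k_0,5F)$. Choose a maximal set of {\it centers}
with mutual distances $>k/2$, so that every site is within distance $k/2$ of
some center. The balls of radius $k/4$ around the centers are disjoint.
Comparing volumes, we see that at most $(8k+1)^d/(k/4d)^d\leq F$ centers are
within distance $2k+2$ of a given one. We can thus divide the centers into
classes $1,\dots,F$ such that the balls of radius $k+1$ in each class are
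disjoint.

The algorithm consists of $F$ rounds. In round $s$ it applies Lemma 3 at each
center of class $s$ whose open ball contains a collision. After a round,
every former site is within distance $2k$ of a present one. With
$R=F(2k+2)$, the diameter therefore always exceeds $3R-4kF>2k$, as Lemma 3
requires.

Assign to each collision $x$ of the original circuit a center within distance
$k/2$, and call the class of this center the class of $x$. We claim that after
round $s$ every collision is within distance $2s$ of an original collision of
class $>s$.

This is trivial for $s=0$. By Lemma 3, a collision present after round $s$ is
within distance 2 of a collision $y$ which was present before that round, and
which lies in no open ball of class $s$. By induction, $y$ is within distance
$2(s-1)$ of an original collision $x$ of class $\geq s$. If the class of $x$
were $s$, then $y$ would be within distance $k/2+2F<k$ of its center, which
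is impossible. This proves the claim.

After round $F$ no collision is left, and we have a loop. All changes were
made within distance $2k+1+2F\leq R$ of an original collision. This gives
(a), and (b) follows from (a) and from the displacement bound $2k$ per round.
Lemma 1 is proved.

\subsection{Chains, Loops and Boundary Conditions}

Lemma 1 allows us to pass freely between different ensembles. Call a
modification {\it small} if it changes $O(L^{d-1})$ edges. It changes lengths
by $o(V)$, and a given result can come from at most
$\exp O(L^{d-1}\ln L)=e^{o(V)}$ originals. Restricting a family to its most
frequent length also costs only a factor $e^{o(V)}$. For objects whose length
is of order $V$, the following modifications are small.

\begin{itemize}
\item {\it Closing a chain.} Add a shortest path between its end points and
apply Lemma 1.
\item {\it Joining two disjoint loops.} Add a shortest path between them
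twice and apply Lemma 1.
\item {\it Opening a loop.} Follow a shortest path from the prescribed
starting site to the loop, and then go round the loop, omitting the last
edge.
\item {\it Removing periodicity.} Take a loop on the periodic lattice of side
$L-2R$, and identify this lattice with a box. If the loop has edges across
the boundary, delete them. All ends are then on the surface of the box, and
every component touches it. Take a spanning tree of the surface. Add each of
its edges once if it has an odd number of ends on either side, and twice
otherwise. This gives a circuit with collisions only on the surface. Lemma 1,
applied in a larger lattice, turns it into a loop in a box of side $L$.
\end{itemize}

Chains can also be shortened. For $N\leq M\leq V$ we have
$C_{M,L}\leq C_{N,L}\,c_{M-N}$ and $c_{M-N}\leq\mu^{M-N}e^{o(V)}$. Hence, if
for all large $L$ there is an $M\geq\rho V$ with
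$C_{M,L}\geq\mu^Me^{-EV-o(V)}$, then
\be
   \rho\,\Delta f(\rho)\leq E\;.  \label{trunc}
\ee
This holds for both boundary conditions. By closing, removing periodicity,
opening and shortening we get in particular
\be
   \Delta f_{\rm free}(\rho)\leq2\,\Delta f(2\rho)\;,
\ee
uniformly in the starting site. It is therefore enough to prove Theorem 1 in
the periodic case.

\section{Small Densities: Free Energy versus Monomer Density}

\subsection{Stacked Bridges}

We begin with a standard packing argument, cf. \cite{hamwhit,dky}. Call the
first coordinate the height $x$. A {\it bridge} is a chain of $\ell$ steps on
$\mathbb Z^d$ which starts at the origin and has $0<x_i\leq x_\ell$ for
$1\leq i\leq\ell$. Its height is $x_\ell$.

Let $\cal B$ be a nonempty set of bridges with the same length $\ell$, the
same end point, and height $T$. Assume that all their transverse coordinates
are bounded in modulus by an integer $W\geq1$. Then
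\be
   \Delta f(\rho)\leq\ln\mu-\frac{\ln|{\cal B}|}{\ell}
   \qquad\mbox{for}\qquad \rho<\frac{\ell}{T(4W+1)^{d-1}}\;. \label{stack}
\ee

Indeed, follow one element of $\cal B$ by another whose transverse
coordinates have been reversed. The pair rises by $2T$, returns to the
vertical axis, and stays in a column of side $4W+1$ around it. Pack the box
with such columns. In each of them stack $\lfloor(L-2)/2T\rfloor$ pairs,
starting in the bottom face, and continue straight to the top face. Order the
columns along a serpentine path, and join successive axes by straight
segments, alternately in the top and in the bottom face. This gives a chain,
with only $o(V)$ steps outside the bridges. For $\rho$ as in
eq.(\ref{stack}) we can stop at the first column where the length reaches
$\rho V$. We obtain $|{\cal B}|^{\rho V/\ell+o(V)}$ chains of length
$\rho V+o(V)$, and eq.(\ref{trunc}) gives eq.(\ref{stack}).

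According to Hammersley and Welsh \cite{hw} (see \cite{book}, sec.3.1),
\be
   c_\ell\leq\mu^\ell e^{O(\sqrt\ell)}\;,\qquad
   \#\{\mbox{bridges of length }\ell\}\geq\mu^\ell e^{-O(\sqrt\ell)}\;.
   \label{hw}
\ee
Taking $W=\ell$ and the most frequent end point, we find
$\Delta f(\rho)=O(\ell^{-1/2})$ for $\rho<(5\ell)^{1-d}$. All we shall need
of this is
\be
   \lim_{\rho\to0}\Delta f(\rho)=0\;.  \label{zero}
\ee

\subsection{Separating Two Loops}

From now until the end of sec.3 we assume $d\geq3$, where two curves can pass
each other.

\claim{Lemma 4}{There are constants $D$ and $K_0$ with the following
property. To each pair $(P_1,P_2)$ of sufficiently long loops one can assign
a pair $(P_1',P_2')$ of disjoint loops, and to the latter pair alone a set of
edges outside which $P_i'=P_i$ for $i=1,2$. This set has at most $K_0Y$
elements, where $Y$ is the number of sites of $P_1$ within distance $D$ of
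$P_2$.}

It is essential that the set can be read off from the result. Otherwise we
would have to record the positions of the changes, and this would cost a
factor $\ln(1/\rho)$ in eq.(\ref{main3}).

To prove the lemma we push the two loops, wherever they are close, onto two
interlaced grids. Let $g=4R+2$. Choose ${\cal A}_1\subset\mathbb Z/L\mathbb Z$
with gaps between $g$ and $2g$, and put ${\cal A}_2={\cal A}_1+g/2$. The grid
$\Lambda_i$ consists of the sites with at least $d-1$ coordinates in
${\cal A}_i$. Since $2(d-1)>d$, a site of $\Lambda_1$ and a site of
$\Lambda_2$ differ by at least $g/2$ in some coordinate. The grids are thus
more than $2R$ apart.

Let $\pi_i(v)$ be obtained by rounding each coordinate of $v$ down,
cyclically, to ${\cal A}_i$. Then $|\pi_i(v)-v|\leq2dg$. The images of two
neighbors coincide, or are joined by a straight segment of $\Lambda_i$ of
length $\leq2g$.

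Put $\delta=4dg$, and call a site of $P_i$ {\it close} if it is within
distance $3\delta$ of the other loop. We deform $P_i$ edge by edge. If $v$
and $v'$ are both close, the edge $vv'$ is replaced by the segment from
$\pi_i(v)$ to $\pi_i(v')$. If only $v$ is close, it is replaced by a shortest
path from $\pi_i(v)$ to $v'$. All other edges are kept. The result is a
closed walk, hence a circuit $G_i$. Every site of $G_i$ is within distance
$\delta$ of $P_i$ and vice versa. All changes, and all collisions of $G_i$,
are within distance $\delta$ of close sites.

A site of $G_i$ which is not on $\Lambda_i$ is within distance $\delta$ of a
site of $P_i$ which is not close. It is then more than $2\delta$ from the
other loop, and more than $\delta>2R$ from the other circuit. Consequently
$G_1$ and $G_2$ are more than $2R$ apart. Applying Lemma 1 to each of them
separately, we get disjoint loops $P_1'$ and $P_2'$. With $s=\delta+R$, all
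changes are within distance $s$ of close sites, and every site of $P_i$ is
within distance $s$ of $P_i'$ and vice versa.

Let $X$ be the set of sites of $P_1'$ within distance $3\delta+2s$ of $P_2'$.
Every close site of $P_1$ is within distance $s$ of $X$, and every close site
of $P_2$ is within distance $3\delta+s$ of $X$. All changes are therefore
confined to the edges within distance $3\delta+2s$ of $X$, and this is the
set we want. Conversely, each site of $X$ is within distance $s$ of a site of
$P_1$ which is within distance $D=3\delta+4s$ of $P_2$. Hence $|X|=O(Y)$, and
Lemma 4 follows.

\subsection{Doubling the Density}

Assume that $E=\rho\,\Delta f(\rho)$ is finite. By closing chains we find,
for every large $L$, a length $n=\rho V+o(V)$ for which the number $Q$ of
loops satisfies
\be
   Q\geq\mu^ne^{-EV-o(V)}\;.
\ee
Choose $P_1$ and $P_2$ independently and uniformly among all these loops. By
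translation invariance each of them covers a given site with probability
$n/V$. The mean of $Y$ is thus at most $(2D+1)^dn^2/V$. At least $Q^2/2$
pairs have $Y$ no larger than twice this value, so that $Y=O(\rho^2V)$.

We apply Lemma 4 to these pairs. The total length changes by $O(\rho^2V)$,
and each result comes from at most $4^{O(\rho^2V)}$ of them. Then we join the
two loops, open the resulting loop, and keep the most frequent length $M$.
This gives
\be
   C_{M,L}\geq\mu^M\exp\big[-2EV-O(\rho^2V)-o(V)\big]\;,\qquad
   M=2\rho V+O(\rho^2V)+o(V)\;,
\ee
where the constants in $O(\cdot)$ depend only on $d$. By eq.(\ref{trunc})
there is therefore a constant $K_1\geq1$ such that, for $\rho\leq1/(2K_1)$,
\be
   (2-K_1\rho)\,\Delta f(2\rho-K_1\rho^2)\leq2\,\Delta f(\rho)+K_1\rho\;.
   \label{double}
\ee

Start now from any $\rho_0\leq1/(2K_1)$, and define $\rho_{j+1}\in(0,\rho_j)$
by $2\rho_{j+1}-K_1\rho_{j+1}^2=\rho_j$. Then $\rho_{j+1}\leq2\rho_j/3$, so
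that $\sum_{j\geq1}\rho_j\leq2\rho_0$. From eq.(\ref{double}) we get
\be
   1+\Delta f(\rho_j)\leq\frac{1+\Delta f(\rho_{j+1})}{1-K_1\rho_{j+1}/2}
   \leq e^{K_1\rho_{j+1}}\big[1+\Delta f(\rho_{j+1})\big]\;.
\ee
Iterating this and using eq.(\ref{zero}), we obtain
\be
   \Delta f(\rho_0)\leq e^{2K_1\rho_0}-1\leq4K_1\rho_0\;,
\ee
which is eq.(\ref{main3}).

\section{Dense 2-D Systems}

In the plane Lemma 4 is not available. We return instead to
eq.(\ref{stack}), and supply it with better bridges.

\subsection{Bridges of Prescribed Height}

Give a chain of length $\ell$ the weight $z_c^\ell$, and let $b_T$ be the
total weight of the bridges of height $T$. We need two classical facts,
\be
   b_T\leq1\;,\qquad\sum_Tb_T=\infty\;.  \label{kest}
\ee
The second is due to Kesten \cite{kesten} (see \cite{book}, sec.3.1). For the
first, note that for $z<z_c$ concatenation gives
$b_T(z)^m\leq b_{mT}(z)\leq\sum_Nc_Nz^N<\infty$ for all $m$, and let
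$z\to z_c$.

\claim{Lemma 5}{For every integer $H\geq1$,
$$\sum_{H<T\leq2H}b_T\geq\frac1{\mu(1+\mu H)}\;.$$}

The proof cuts bridges at zigzags, in the sense of Duminil-Copin and Hammond
\cite{dch}. It is convenient to use {\it weak} bridges, defined by
$x_0\leq x_i\leq x_\ell$, with $\ell=0$ allowed. Putting an upward step in
front shows that those of height $T$ have total weight
$u_T=\mu b_{T+1}\leq\mu$.

Take a weak bridge of length $\ell$ and height $T\geq2H$. Let $s$ be the
first time at height $H$, let $t_2$ be a time of lowest height in
$[s,\ell]$, and let $t_1$ be a time of greatest height in $[0,t_2]$. Then
$s\leq t_1\leq t_2$ and $x_{t_1}\geq H\geq x_{t_2}$. Cutting at $t_1$ and
$t_2$ gives three weak bridges, directed up, down and up. The first and the
third have height $\geq H$, and all three have fewer than $\ell$ steps.

We repeat this on every piece of height $\geq2H$, whether it is directed up
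or down. The process stops because the lengths decrease. Call a final piece
tall if its height is in $[H,2H)$, and short otherwise. Every weak bridge of
height $\geq H$ is thus a succession of pieces with alternating directions,
of which the first and last are tall, and no two consecutive ones are short.

Let $U=\sum_{H\leq T<2H}u_T$. The short pieces have total weight at most
$\mu H$. Ignoring the avoidance between pieces and summing over the number
$m$ of tall ones, we get
\be
   \sum_{T\geq H}u_T\leq\sum_{m\geq1}U^m(1+\mu H)^{m-1}\;.
\ee
By eq.(\ref{kest}) the left hand side is infinite. Therefore
$U(1+\mu H)\geq1$, which is Lemma 5.

\subsection{Free Energy}

We use Theorem B of Lu \cite{lu}, with the exponent $\gamma$ of that theorem
set to $3/4$. It states that there is an $a>0$ such that, for a uniformly
chosen chain of $\ell$ steps on $\mathbb Z^2$ and all large $\ell$,
\be
   {\rm Prob}\big(\mbox{diameter}>\ell\,e^{-a\sqrt{\ln\ell}}\,\big)
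   \leq\exp(-\ell^{3/4})\;,  \label{lu}
\ee
where the diameter is taken in the maximum norm.

Let $H$ be large. Since $\sum_{\ell>H}\ell^{-4}<H^{-3}$, Lemma 5 provides a
length $\ell>H$ such that the bridges of this length with heights in $(H,2H]$
have weight at least $\ell^{-4}$. Put
$W=\lfloor\ell\,e^{-a\sqrt{\ln\ell}}\rfloor$. By eqs.(\ref{hw}) and
(\ref{lu}), all chains of length $\ell$ and diameter $>W$ together weigh less
than $\ell^{-4}/2$. We discard them, and keep the most frequent end point
among the remaining bridges. This leaves a set $\cal B$ with
$|{\cal B}|\geq\mu^\ell\ell^{-7}$ and $T\leq2H$.

We have no upper bound on $\ell$, but in two dimensions we need none, because
$\ell/W\geq e^{a\sqrt{\ln H}}$ in any case. Eq.(\ref{stack}) gives
\be
   \Delta f(\rho)\leq\frac{7\ln H}{H}\qquad\mbox{for}\qquad
   \rho<\frac{e^{a\sqrt{\ln H}}}{10H}\;.
\ee
For small $\rho$ the choice
$H=\lceil\rho^{-1}\exp(\frac a2\sqrt{\ln(1/\rho)})\rceil$ is allowed, and it
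yields eq.(\ref{main2}) with $c=a/4$. This completes the proof of Theorem 1.

If we do not use eq.(\ref{lu}), we can still take $W=\ell$ and
$H=\lfloor1/(11\rho)\rfloor$. This gives the bound
$\Delta f\leq K\rho\ln(1/\rho)$ mentioned in sec.1.

\section{Monomer Density versus Fugacity}

Given $h>0$, suppose that $\rho$ satisfies $\Delta f(\rho)\leq h/2$. Keeping
only the term $N=\lfloor\rho V\rfloor$ in the partition sum, we have
\be
   Z_L(z_ce^h)\geq\exp\big[h\rho V/2-o(V)\big]\;.
\ee
Chains with $N\leq\rho V/4$ contribute at most
\be
   \sum_{N\leq\rho V/4}e^{hN}\mu^{-N}c_N\leq\exp\big[h\rho V/4+o(V)\big]\;,
\ee
so their probability is at most $\exp[-h\rho V/4+o(V)]$. Both assertions of
Theorem 2 therefore hold whenever $r(h)\leq\rho/4$.

For $d\geq3$, eq.(\ref{main3}) allows $\rho=h/(2K)$. For $d=2$ we take
$\rho=h\exp(\frac c2\sqrt{\ln(1/h)})$, with $c$ from eq.(\ref{main2}). Since
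$\ln(1/\rho)/\ln(1/h)\to1$, we have $\Delta f(\rho)/h\to0$, and the condition
is met for small $h$. This proves Theorem 2, after decreasing $c$. The
weaker planar bound allows $\rho=h/[4K\ln(1/h)]$ in the same way.

\section{Discussion}

We have shown that the density of a confined chain grows at least linearly
above the critical fugacity. If it follows a power law $\rho\sim h^\beta$,
then $\beta\leq1$ in every dimension. In $d=3$ this replaces the bound
$\beta\leq4$ from packing arguments, and it is consistent with the value
measured in \cite{gh}. For $d\geq4$ the exponent 1 is believed to be exact.

The free energy per site vanishes for $h\leq0$ and is at least of order $h^2$
for $h>0$. It therefore cannot be twice continuously differentiable at the
transition, which is at most of second order. In $d=2$ its ratio to $h^2$
diverges, so the mean field law fails there.

The bounds also restrict the scaling ansatz. Wherever eq.(\ref{scal}) holds,
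they force $\nu\leq2/d$. For $d\geq5$ one has $\nu=1/2$ \cite{hs}, and
eq.(\ref{scal}) is thus false, as expected from the breakdown of
hyperscaling.

Our results are one-sided. They do not give the predicted exponents
$\beta=1/2$ in $d=2$ and $\beta\approx0.76$ in $d=3$, nor do they show that
the density tends to zero as $h\to0$. The constants are far too poor for a
comparison with numerical amplitudes. Finally, the algorithm of sec.2 was
used only for counting, and we do not claim that it produces loops with the
correct statistical weights.

\begin{thebibliography}{99}

\bibitem{degennes} P.-G. de Gennes, {\it Scaling Concepts in Polymer Physics}
(Cornell University Press, 1979).

\bibitem{ds} B. Duplantier and H. Saleur, Nucl. Phys. B {\bf 290}, 291 (1987).

\bibitem{gh} P. Grassberger and R. Hegger, {\it Simulations of single polymer
chains in the dense limit}, arXiv:cond-mat/9409070.

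\bibitem{wg} S.G. Whittington and A.J. Guttmann, J. Phys. A {\bf 23}, 5601
(1990).

\bibitem{madras} N. Madras, J. Phys. A {\bf 28}, 1535 (1995).

\bibitem{dky} H. Duminil-Copin, G. Kozma and A. Yadin, {\it Supercritical
self-avoiding walks are space-filling}, arXiv:1110.3074.

\bibitem{whit} S.G. Whittington, {\it Self-avoiding walks and polygons
confined to a square}, arXiv:2211.16287.

\bibitem{hw} J.M. Hammersley and D.J.A. Welsh, Quart. J. Math. Oxford
{\bf 13}, 108 (1962).

\bibitem{lu} Z. Lu, {\it Counting and displacement of square-lattice
self-avoiding walks}, arXiv:2612.12470.

\bibitem{slade} G. Slade, {\it Self-avoiding walk on the complete graph},
arXiv:1904.11149.

\bibitem{gi} S.E. Golowich and J.Z. Imbrie, Commun. Math. Phys. {\bf 168},
265 (1995).

\bibitem{ms} E. Michta and G. Slade, {\it Weakly self-avoiding walk on a
high-dimensional torus}, arXiv:2107.14170.

\bibitem{honey} OpenAI, {\it Mass and covering exponents for fixed-length
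honeycomb walks}, preprint (2026), github.com/openai/math.

\bibitem{kesten} H. Kesten, J. Math. Phys. {\bf 4}, 960 (1963).

\bibitem{hall} P. Hall, J. London Math. Soc. {\bf 10}, 26 (1935).

\bibitem{hamwhit} J.M. Hammersley and S.G. Whittington, J. Phys. A {\bf 18},
101 (1985).

\bibitem{book} N. Madras and G. Slade, {\it The Self-Avoiding Walk}
(Birkh\"auser, 1993).

\bibitem{dch} H. Duminil-Copin and A. Hammond, Commun. Math. Phys. {\bf 324},
401 (2013).

\bibitem{hs} T. Hara and G. Slade, Commun. Math. Phys. {\bf 147}, 101 (1992).

\end{thebibliography}

\end{document}
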